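\documentclass[a4paper,11pt]{amsart}
\usepackage[left=2.5cm,right=2.5cm,top=2.5cm,bottom=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ev}{ev}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bt}{\tilde{b}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{Descartes' rule of signs and Betti numbers of negative sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By Descartes' rule of signs, a univariate polynomial with $k$ negative coefficients is negative on at most $k$ intervals of the positive half-line, however many positive coefficients it has. We determine exactly what remains of this rule in $n\geq 2$ variables. The $j$-th reduced Betti number of the set $\{f<0\}$ in the positive orthant vanishes if $j\geq\min\{n,k-1\}$. It is at most one if $j=n-1$ and $k=n+1$, and it can be arbitrarily large in all other cases. For polynomials with real exponents, we find the optimal bound for each prescribed set of negative exponent vectors. The case $k=n+1$ rests on an inequality for sums of monomials with positive coefficients: the tangent plane inequality of concave functions holds between any two points at which the Hessian is negative semidefinite.
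\end{abstract}

\maketitle

\section{Introduction}

Many questions in applications concern the shape of the region of the positive orthant where a polynomial takes negative values. For instance, connectivity of such a region is used to prove that the parameters for which a reaction network has several steady states form a connected set \cite{TelekFeliu}. The polynomials that occur can have very many terms, and one would like to control the topology of the region by looking only at signs and exponents.

In one variable, this is achieved by Descartes' rule of signs. It implies that for a polynomial $f$ with $k$ negative coefficients, the set of positive numbers where $f$ is negative has at most $k$ connected components. This bound is \emph{one-sided}: it does not depend on the number or the position of the positive terms.

Extending Descartes' rule to several variables is a long-standing problem. For the number of positive solutions of a polynomial system, a conjecture of Itenberg and Roy \cite{ItenbergRoy} was disproved in \cite{LiWang}. Rules for systems supported on circuits were found in \cite{BihanDickenstein,BDF}, and we refer to \cite{Bihan1,Bihan2} for recent work on general supports. Here, we consider a single polynomial $f$ in $n$ variables and its \emph{negative set}
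\[ S(f):=\{x\in\R^n_{>0}\mid f(x)<0\}. \]
Fewnomial theory bounds the Betti numbers of such sets and of their boundaries in terms of the total number of terms \cite{Khovanskii,BihanSottile}, without using the signs of the coefficients.

The problem of finding a rule of signs for $S(f)$ was raised by Feliu and Telek \cite{FeliuTelek}. If $f$ has one negative coefficient, then $S(f)$ is convex in logarithmic coordinates, see \cite{FeliuTelek}. For more negative coefficients, the papers \cite{FeliuTelek,TelekSupport} give conditions under which $S(f)$ has at most one or two connected components. These conditions restrict the position of the positive exponent vectors relative to the negative ones, for example by asking that a hyperplane or a simplex separates them.

We solve the one-sided version of this problem, for all Betti numbers and all configurations of negative exponent vectors. As in \cite{FeliuTelek}, we allow real exponents. For a non-empty finite set $A\subseteq\R^n$, let $B_j(A)$ be the supremum of the $j$-th reduced Betti number of $S(f)$ over all $f$ whose set of negative exponent vectors is $A$. Theorem~\ref{Thm_Main} states that for $n\geq2$:
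\begin{align}
\label{Eq_Intro}
B_j(A)=\begin{cases}
0 & \text{if } j\geq\dim\Conv(A),\\
1 & \text{if } j=n-1 \text{ and } A \text{ is the vertex set of an $n$-simplex},\\
\infty & \text{otherwise.}
\end{cases}
\end{align}
Corollary~\ref{Cor_Count} gives the corresponding statement for ordinary polynomials with a given number of negative coefficients. We do not address the finer question of sharp bounds that depend also on the positive exponent vectors.

The heart of \eqref{Eq_Intro} is the second line. It says that if $f$ has $n+1$ negative terms, then $\{f\geq0\}$ has at most one compact connected component. When the positive exponent vectors lie in the simplex $\Conv(A)$, a monomial transformation makes $f$ concave, a device exploited in \cite{FeliuTelek}. For arbitrary positive exponent vectors, no such concavity is available, and all lower Betti numbers of $S(f)$ are in fact unbounded. Instead, we prove that every sum $P$ of monomials with positive coefficients satisfies
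\[ P(q)\leq P(p)+\nabla P(p)\cdot(q-p) \]
as soon as its Hessian is negative semidefinite at the two points $p$ and $q$ (Theorem~\ref{Thm_Tangent}). Nothing is assumed about the points in between. As a by-product, a non-singular hypersurface in $\R^n_{>0}$ defined by $n+1$ positive and $n+1$ negative terms has at most two compact components (Corollary~\ref{Cor_Hypersurface}).

The third line of \eqref{Eq_Intro} requires two constructions. The first shows that if $\Conv(A)$ has dimension $d<n$, then the negative set of any polynomial in $d$ variables occurs up to homotopy (Proposition~\ref{Prop_Universal}). In particular, two negative coefficients already allow arbitrarily many connected components. The second shows that a single affine dependence in a full-dimensional set $A$ makes the top Betti number unbounded (Proposition~\ref{Prop_Top}).

\subsection*{Notation} We write $\R_{>0}$ for the set of positive real numbers, $e_1,\dots,e_n$ for the standard basis of $\R^n$, and $v\cdot w$ for the Euclidean scalar product. For symmetric matrices $M,M'$, the trace of $MM'$ is denoted by $\langle M,M'\rangle$. The Hessian of a function $P$ is $\nabla^2P$. For $j\geq0$, the dimension of the $j$-th reduced homology group of a space $X$ with rational coefficients is $\bt_j(X)$, and we set $\bt_j(\emptyset)=0$.

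\section{The negative set of a signomial}
\label{Sec_Prelim}

A \emph{signomial} is a function on $\R^n_{>0}$ given by a finite sum
\[ f(x)=\sum_{\mu}c_\mu x^\mu,\qquad x^\mu=x_1^{\mu_1}\cdots x_n^{\mu_n}, \]
with distinct exponent vectors $\mu\in\R^n$ and non-zero real coefficients $c_\mu$. We write $\sigma_+(f)$ and $\sigma_-(f)$ for the sets of exponent vectors with positive and negative coefficient respectively. With this notation,
\[ B_j(A)=\sup\big\{\bt_j(S(f))\mid f \text{ is a signomial with } \sigma_-(f)=A\big\}. \]

In the \emph{logarithmic coordinates} $u=\Log(x)=(\log x_1,\dots,\log x_n)$, a signomial becomes the exponential sum $\sum_\mu c_\mu e^{\mu\cdot u}$. A linear change of these coordinates acts linearly on the exponent vectors, and multiplication by a monomial translates them. Hence, we may apply any invertible affine map to the exponent vectors. This changes the sets $\{f<0\}$ and $\{f\geq 0\}$ only by a diffeomorphism of $\R^n_{>0}$.

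The top Betti number of $S(f)$ has the following description.

\begin{lemma}
\label{Lemma_Alexander}
For a signomial $f$ on $\R^n_{>0}$, the set $\{f\geq0\}$ has finitely many connected components, and exactly $\bt_{n-1}(S(f))$ of them are compact.
\end{lemma}

\begin{proof}
The statement is clear if $S(f)=\emptyset$. Otherwise, let $Z\subseteq\R^n$ be the logarithmic image of $\{f\geq0\}$, and view $Z^+=Z\cup\{\infty\}$ as a compact subset of the $n$-sphere. Both sets are definable in the real exponential field, which is o-minimal \cite{Wilkie}. So $Z$ has finitely many components and $Z^+$ is triangulable \cite{vandenDries}. Alexander duality \cite[Section 3.3]{Hatcher} gives $\bt_{n-1}(S(f))=\bt_0(Z^+)$. The components of $Z^+$ are the compact components of $Z$ and the component containing $\infty$.
\end{proof}

In our constructions, it will be enough to achieve $\sigma_-(f)\subseteq A$, because of the next observation.

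\begin{lemma}
\label{Lemma_Padding}
Let $A\subseteq\R^n$ be finite, $K\subseteq\R^n_{>0}$ compact and $\delta>0$. For every signomial $f$ with $\sigma_-(f)\subseteq A$, there is a signomial $h$ with $\sigma_-(h)=A$ and $\sigma_+(h)\subseteq\Q^n$ such that $|h-f|<\delta$ on $K$.
\end{lemma}

\begin{proof}
Move each positive exponent vector of $f$ to a nearby point of $\Q^n\setminus A$, and subtract a small positive multiple of $\sum_{a\in A}x^a$.
\end{proof}

We close the section with the first line of \eqref{Eq_Intro}. The proof applies the convexity argument for one negative coefficient fiber by fiber.

\begin{prop}
\label{Prop_Projection}
Let $f$ be a signomial on $\R^n_{>0}$ with $\sigma_-(f)\subseteq\R^d\times\{0\}$, and let $\pi$ be the projection onto the first $d$ coordinates. Then $\pi\colon S(f)\to\pi(S(f))$ is a homotopy equivalence. In particular, $\bt_j(S(f))=0$ for all $j\geq d$.
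\end{prop}

\begin{proof}
We use logarithmic coordinates $(u,v)\in\R^d\times\R^{n-d}$. The negative terms of $f$ do not involve $v$, so $f$ is convex in $v$. Thus, the fibers of $S(f)$ over the open set $U=\pi(S(f))$ are convex.

Since $S(f)$ is open, every point of $U$ has a neighborhood over which $\pi$ has a section with constant $v$. By convexity of the fibers, a partition of unity glues these to a continuous section $u\mapsto(u,v(u))$ over $U$. Moving along line segments in the fibers is a deformation retraction of $S(f)$ onto the image of this section.

For $d\geq1$, an open subset of $\R^d$ has no homology in degrees $j\geq d$ \cite[Proposition 3.29]{Hatcher}. For $d=0$, the set $U$ is empty or a point.
\end{proof}

\section{Simplices of negative exponent vectors}
\label{Sec_Simplex}

The aim of this section is to prove the tangent plane inequality from the Introduction and to deduce the second line of \eqref{Eq_Intro}. For a single monomial, we will write the defect in this inequality as a sum of two Hessian terms and two squares. The matrices that are paired with the Hessians will not depend on the exponent vector, so the identities for different monomials can be added up.

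The squares are squared norms in $\mathcal H=L^2(\R,\mathbb C)$, which we regard as a real Hilbert space by taking the real part of the inner product. For $s>0$, define $\phi(s),\psi(s)\in\mathcal H$ by
\[ \phi(s)(\tau):=\sqrt{\tfrac{\pi}{2}}\;\frac{s^{1/2+\mathrm{i}\tau}-1}{\cosh(\pi\tau)},\qquad
\psi(s)(\tau):=\sqrt{\tfrac{\pi}{2}}\;\frac{s^{\mathrm{i}\tau}-1}{\sinh(\pi\tau)}. \]
Both functions are bounded and decay exponentially in $\tau$, and $\phi(1)=\psi(1)=0$. Realizing a function as a squared Hilbert distance by means of a Fourier integral goes back to von Neumann and Schoenberg \cite{vNS}. Positive definiteness of the hyperbolic kernel $z/\sinh z$ is also a familiar tool for matrix inequalities \cite{BhatiaParthasarathy}.

\begin{lemma}
\label{Lemma_Kernel}
For all $s,t>0$, we have
\[ \|\phi(s)-\phi(t)\|^2+t\,\|\psi(s)-\psi(t)\|^2=s-t-t\log(s/t). \]
\end{lemma}

\begin{proof}
We may assume that $z:=\log(t/s)\neq0$. We use the classical integrals \cite[Section 3.98]{GR}
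\[ \frac{\pi}{2}\int_\R\frac{\cos(z\tau)}{\cosh^2(\pi\tau)}\,d\tau=\frac{z}{2\sinh(z/2)},\qquad
\pi\int_\R\frac{1-\cos(z\tau)}{\sinh^2(\pi\tau)}\,d\tau=z\coth(z/2)-2, \]
together with $\frac\pi2\int_\R\cosh^{-2}(\pi\tau)\,d\tau=1$. Since
\[ |s^{1/2+\mathrm{i}\tau}-t^{1/2+\mathrm{i}\tau}|^2=s+t-2te^{-z/2}\cos(z\tau),\qquad |s^{\mathrm{i}\tau}-t^{\mathrm{i}\tau}|^2=2-2\cos(z\tau), \]
it follows that
\[ \|\phi(s)-\phi(t)\|^2=s+t-\frac{tz\,e^{-z/2}}{\sinh(z/2)},\qquad t\,\|\psi(s)-\psi(t)\|^2=\frac{tz\cosh(z/2)}{\sinh(z/2)}-2t. \]
As $\cosh(z/2)-e^{-z/2}=\sinh(z/2)$, the sum of these expressions is $s-t+tz$.
\end{proof}

\begin{thm}
\label{Thm_Tangent}
Let $P$ be a signomial on $\R^n_{>0}$ without negative coefficients. If $\nabla^2P$ is negative semidefinite at $p\in\R^n_{>0}$ and at $q\in\R^n_{>0}$, then
\[ P(q)\leq P(p)+\nabla P(p)\cdot(q-p). \]
If equality holds, then $P$ is affine on the line segment from $p$ to $q$.
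\end{thm}

\begin{proof}
Set $s_0:=1$ and $s_i:=q_i/p_i$ for $i=1,\dots,n$. Let $G$ be the Gram matrix of $\phi(s_1),\dots,\phi(s_n)$, and let $G'$ be the Gram matrix of $\psi(s_1),\dots,\psi(s_n)$. These real matrices are positive semidefinite and depend only on $p$ and $q$.

Fix $\mu\in\R^n$, and write
\[ \mu_0:=1-\sum_{i=1}^n\mu_i,\qquad t:=q^\mu/p^\mu,\qquad H_\mu:=\mu\mu^{\top}-\diag(\mu)\in\R^{n\times n}. \]
Then $\sum_{i=0}^n\mu_i=1$ and $\sum_{i=0}^n\mu_i\log(s_i/t)=0$. We apply Lemma~\ref{Lemma_Kernel} to the pair $(s_i,t)$, multiply by $\mu_i$ and sum over $i=0,\dots,n$. The logarithms cancel, and we obtain
\begin{align}
\label{Eq_Summed}
1+\sum_{i=1}^n\mu_i(s_i-1)-t=\sum_{i=0}^n\mu_i\|\phi(s_i)-\phi(t)\|^2+t\sum_{i=0}^n\mu_i\|\psi(s_i)-\psi(t)\|^2.
\end{align}
The weights $\mu_i$ may be negative. Still, because they sum to one, all $v_0,\dots,v_n,w\in\mathcal H$ satisfy
\[ \sum_{i=0}^n\mu_i\|v_i-w\|^2=\sum_{i=0}^n\mu_i\|v_i\|^2-\Big\|\sum_{i=0}^n\mu_iv_i\Big\|^2+\Big\|\sum_{i=0}^n\mu_iv_i-w\Big\|^2. \]
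Using this and $\phi(s_0)=\psi(s_0)=0$, the right-hand side of \eqref{Eq_Summed} becomes
\[ -\langle G,H_\mu\rangle-t\,\langle G',H_\mu\rangle+\|X_\mu\|^2+t\,\|Y_\mu\|^2, \]
where
\[ X_\mu:=\sum_{i=0}^n\mu_i\phi(s_i)-\phi(t),\qquad Y_\mu:=\sum_{i=0}^n\mu_i\psi(s_i)-\psi(t). \]

Now, write $P=\sum_\mu c_\mu x^\mu$ with $c_\mu>0$, and consider the matrix
\[ H(x):=\sum_\mu c_\mu x^\mu H_\mu=\diag(x)\,\nabla^2P(x)\,\diag(x). \]
Multiplying \eqref{Eq_Summed} by $c_\mu p^\mu$ and summing over $\mu$ gives
\begin{align}
\label{Eq_Identity}
\begin{split}
P(p)+\nabla P(p)\cdot(q-p)-P(q)={}&-\langle G,H(p)\rangle-\langle G',H(q)\rangle\\
&+\sum_\mu c_\mu\big(p^\mu\|X_\mu\|^2+q^\mu\|Y_\mu\|^2\big).
\end{split}
\end{align}
By assumption, $H(p)$ and $H(q)$ are negative semidefinite. So every term on the right is nonnegative, which proves the inequality.

\medskip

Assume that equality holds, and let $\mu$ be an exponent vector of $P$. By \eqref{Eq_Identity} we have $Y_\mu=0$, that is,
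\[ \sum_{i=0}^n\mu_is_i^{\mathrm{i}\tau}=t^{\mathrm{i}\tau}\qquad\text{for all }\tau\in\R. \]
The functions $\tau\mapsto s^{\mathrm{i}\tau}$ for distinct $s>0$ are linearly independent. Hence, the sum of the $\mu_i$ over all indices $i\in\{0,\dots,n\}$ with $s_i=s$ is one if $s=t$, and zero otherwise. For $\lambda\in[0,1]$, this implies
\[ \big((1-\lambda)p+\lambda q\big)^\mu=p^\mu\prod_{i=0}^n(1-\lambda+\lambda s_i)^{\mu_i}=p^\mu(1-\lambda+\lambda t). \]
Thus, every monomial of $P$ is affine on the segment.
\end{proof}

\begin{ex}
Under the assumptions of Theorem~\ref{Thm_Tangent}, the Hessian need not be negative semidefinite between $p$ and $q$. Consider $P=x_1^{1/2}+x_2^{1/2}+3x_1^3x_2^3$, $p=(1,\delta)$ and $q=(\delta,1)$. As $\delta\to0$, the Hessian of the last term tends to zero at both points, so $\nabla^2P(p)$ and $\nabla^2P(q)$ are negative definite for small $\delta$. The midpoint of $p$ and $q$ tends to $(\frac12,\frac12)$, where $\partial^2P/\partial x_1^2=\frac98-\frac1{\sqrt2}>0$.
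\end{ex}

\begin{cor}
\label{Cor_Simplex}
If $A\subseteq\R^n$ is the vertex set of an $n$-simplex, then $B_{n-1}(A)=1$.
\end{cor}

\begin{proof}
We may assume that $A=\{0,e_1,\dots,e_n\}$. A signomial with $\sigma_-(f)=A$ then has the form $f=P-\ell$, where $P$ has no negative coefficients and $\ell$ is an affine function.

Let $K$ and $K'$ be compact components of $\{f\geq0\}$, and let $p\in K$ and $q\in K'$ maximize $f$ on these components. By Lemma~\ref{Lemma_Alexander} there are only finitely many components, so $K$ has a neighborhood in which $f<0$ outside of $K$. Hence, $p$ is a local maximum of $f$, and the same holds for $q$. It follows that $\nabla P(p)=\nabla P(q)=\nabla\ell$, and that $\nabla^2P=\nabla^2f$ is negative semidefinite at $p$ and $q$.

Theorem~\ref{Thm_Tangent} gives $f(q)\leq f(p)$ and, by symmetry, $f(p)\leq f(q)$. So we are in the case of equality, and $f$ is constant on the segment from $p$ to $q$. This segment lies in $\{f\geq0\}$, and therefore $K=K'$. By Lemma~\ref{Lemma_Alexander}, we have $\bt_{n-1}(S(f))\leq1$.

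To see that the bound is attained, consider
\[ f_c=c\,(x_1\cdots x_n)^{1/(n+1)}-1-x_1-\dots-x_n,\qquad c>0. \]
The negative set of a signomial is bounded in logarithmic coordinates if its negative exponent vectors lie in the interior of its Newton polytope \cite[Corollary 3.6]{TelekTrop}. This applies to $-f_{n+3}$. The closed set $\{f_{n+2}\geq0\}$ is contained in $S(-f_{n+3})$, so it is compact, and it contains $(1,\dots,1)$. Thus, $\bt_{n-1}(S(f_{n+2}))=1$.
\end{proof}

\section{Unbounded Betti numbers}
\label{Sec_Unbounded}

In this section, we show that there are no one-sided bounds other than those of Proposition~\ref{Prop_Projection} and Corollary~\ref{Cor_Simplex}. We start with a converse of Proposition~\ref{Prop_Projection}. Its proof eliminates variables with the inequality of arithmetic and geometric means, as is customary in geometric programming \cite{DPZ}.

\begin{prop}
\label{Prop_Universal}
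Let $A\subseteq\R^n$ be a finite set such that $d:=\dim\Conv(A)$ satisfies $1\leq d<n$. For every polynomial $g$ in $d$ variables, there is a signomial $f$ with $\sigma_-(f)=A$ and the following properties:
\begin{itemize}
\item[(i)] $S(f)$ is homotopy equivalent to $S(g)$.
\item[(ii)] If $\{g\leq0\}\subseteq\R^d_{>0}$ is compact and $0$ is a regular value of $g$ on $\R^d_{>0}$, then $\{f\leq0\}$ is compact and $0$ is a regular value of $f$.
\end{itemize}
\end{prop}

\begin{proof}
We may assume that $\{0,e_1,\dots,e_d\}\subseteq A\subseteq\R^d\times\{0\}$. Let $m:=n-d$, and denote the variables by $(x,y)\in\R^d_{>0}\times\R^m_{>0}$. Choose an integer $r\geq1$ with $D:=rm+1\geq\deg g$, and set $N(x):=\sum_{a\in A}x^a$. Every monomial of $g$ occurs in $N^D$ with a positive coefficient. So for small $\epsilon>0$, all coefficients of $Q:=N^D+\epsilon g$ are positive. Define
\[ f(x,y):=r(y_1+\dots+y_m)+\frac{Q(x)}{(y_1\cdots y_m)^r}-D\,N(x). \]
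All positive terms involve $y$, and hence $\sigma_-(f)=A$. The inequality of arithmetic and geometric means gives
\begin{align}
\label{Eq_Min}
\min_{y\in\R^m_{>0}}f(x,y)=D\big(Q(x)^{1/D}-N(x)\big),
\end{align}
and the minimum is attained at $y_1=\dots=y_m=Q(x)^{1/D}$. The right-hand side of \eqref{Eq_Min} has the sign of $g(x)$. Thus, $S(f)$ projects onto $S(g)$, and (i) follows from Proposition~\ref{Prop_Projection}.

For (ii), let $f(x,y)\leq0$. By \eqref{Eq_Min}, the point $x$ lies in the compact set $\{g\leq0\}$. The inequalities $ry_i\leq D\,N(x)$ and $(y_1\cdots y_m)^r\geq Q(x)/(D\,N(x))$ then confine $y$ to a compact subset of $\R^m_{>0}$. Finally, suppose that $f$ and $\nabla_yf$ vanish at $(x,y)$. The second condition forces $y_i=Q(x)^{1/D}$ for all $i$, and the first then gives $g(x)=0$. At such a point,
\[ \nabla_xf=N^{1-D}\nabla Q-D\,\nabla N=\epsilon N^{1-D}\nabla g\neq0. \qedhere \]
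\end{proof}

\begin{ex}
The polynomial
\[ f=75y^4-100y^3-100xy^3+24x^4+110x^3+115x^2+150x+1 \]
has two negative coefficients. For fixed $x>0$, its minimum is attained at $y=1+x$ and equals $-(x-1)(x-2)(x-3)(x-4)$. So $S(f)$ has three connected components, one more than is possible in one variable.
\end{ex}

\begin{prop}
\label{Prop_Lower}
Let $A\subseteq\R^n$ be finite. If $0\leq j\leq n-2$ and $j<\dim\Conv(A)$, then for every $L\geq1$ there is a signomial $h$ with $\sigma_-(h)=A$, $\sigma_+(h)\subseteq\Q^n$ and $\bt_j(S(h))\geq L$.
\end{prop}

\begin{proof}
Let $z_l:=(5l,\dots,5l)\in\R^{j+1}$ and
\[ g(x):=\prod_{l=1}^L\big(|x-z_l|^2-1\big)\big(|x-z_l|^2-4\big). \]
The set $\{g\leq0\}$ consists of $L$ disjoint closed spherical shells in $\R^{j+1}_{>0}$. So $\bt_j(S(g))\geq L$, and $0$ is a regular value of $g$. Choose $j+2$ affinely independent points of $A$. As $j+1<n$, Proposition~\ref{Prop_Universal} applies to these points and to $g$. It yields a signomial $f$ with $\sigma_-(f)\subseteq A$ and $\bt_j(S(f))\geq L$, such that $\{f\leq0\}$ is compact and $0$ is a regular value of $f$.

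Let $K$ be a compact neighborhood of $\{f\leq0\}$. Choose $\delta>0$ such that $f>\delta$ on the boundary of $K$ and $f$ has no critical point in $K\cap\{|f|\leq\delta\}$. By the gradient flow \cite[Theorem 3.1]{Milnor}, the set $\{f\leq-\delta\}$ is a deformation retract of $K\cap\{f\leq\delta\}$ and of $S(f)$. For $h$ as in Lemma~\ref{Lemma_Padding}, we have
\[ \{f\leq-\delta\}\subseteq K\cap S(h)\subseteq K\cap\{f\leq\delta\}. \]
The composition of these inclusions is an isomorphism in homology, so $\bt_j(K\cap S(h))\geq L$. Since $h>0$ on the boundary of $K$, the set $K\cap S(h)$ is a union of connected components of $S(h)$.
\end{proof}

It remains to treat $j=n-1$ when $\Conv(A)$ is full-dimensional and $A$ is affinely dependent. Here, we zoom in on a single point with two different scales. We write the logarithmic coordinates as $(s,t)\in\R\times\R^{n-1}$, and assign the \emph{weight} $i+2|\kappa|$ to the monomial $s^it^\kappa$, where $|\kappa|=\kappa_1+\dots+\kappa_{n-1}$. The next lemma shows that, in the limit, the terms with exponents in $A$ can be traded for any polynomial with monomials of weight at most four. It relies on the duality between moment cones and nonnegative polynomials, see e.g.\ \cite{KarlinStudden}.

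\begin{lemma}
\label{Lemma_Zoom}
Let $n\geq2$, and let $A\subseteq\R^n$ be a finite set of at least $n+2$ points with $\dim\Conv(A)=n$. After applying an invertible linear map to $A$, the following holds. Let $\Phi(s,t)$ be a polynomial whose monomials have weight at most four, and let $R(s,t)$ be an exponential sum with positive coefficients. Then there are exponential sums $F_\delta$, $0<\delta\leq1$, with $\sigma_-(F_\delta)\subseteq A$ and
\[ \lim_{\delta\to0}\ \delta^{-4}F_\delta(\delta s,\delta^2t)=\Phi(s,t)+R(s,t) \]
uniformly on compact sets.
\end{lemma}

\begin{proof}
First, we choose the coordinates. There is a linear form $\xi$ on $\R^n$ whose square does not agree on $A$ with an affine function. Otherwise, by polarization, the restrictions of affine functions to $A$ would be closed under multiplication. They would then include the restrictions of all polynomials, that is, all functions on $A$. This is impossible, since $A$ has more than $n+1$ points. Complete $\xi$ to linear coordinates $(\xi,\eta)\in\R\times\R^{n-1}$ on the space of exponent vectors, and let $(s,t)$ be the dual coordinates. As $A$ spans $\R^n$ affinely, the functions
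\begin{align}
\label{Eq_Independent}
1,\ \xi,\ \xi^2,\ \eta_1,\dots,\eta_{n-1}
\end{align}
are linearly independent on $A$.

\medskip

Let $W$ be the span of the monomials $\xi^i\eta^\kappa$ with $i+2|\kappa|\leq4$. We claim that if $w\in W$ is nonnegative on $\R^n$ and vanishes on $A$, then $w=0$. Write
\[ w=\eta^{\top}M\eta+2\,\eta\cdot b(\xi)+c(\xi), \]
where $M$ is a constant symmetric matrix, the entries of $b$ have degree at most two, and $c$ has degree at most four. Nonnegativity implies that $M$ is positive semidefinite and that $b(\xi)$ lies in the image of $M$ for all $\xi$. With the pseudoinverse $M^+$, we get
\[ w=(\eta+M^+b)^{\top}M(\eta+M^+b)+\big(c-b^{\top}M^+b\big). \]
The last summand is a nonnegative univariate polynomial of degree at most four, and hence a sum of squares of polynomials of degree at most two. So $w$ is a sum of squares of linear combinations of the functions \eqref{Eq_Independent}. Each of these combinations vanishes on $A$ and is therefore zero, which proves the claim.

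For $\mu\in\R^n$, let $\ev_\mu\in W^*$ be the evaluation at $\mu$, and let $C$ be the convex cone generated by all $\ev_\mu$. The point $\nu:=\sum_{a\in A}\ev_a$ lies in the interior of $C$. Indeed, a supporting hyperplane at $\nu$ would be given by a non-zero $w\in W$ that is nonnegative on $\R^n$ and vanishes on $A$. Choose a simplex $\Delta\subseteq C$ that contains $\nu$ in its interior. Its vertices are nonnegative combinations of finitely many evaluations. Thus, there is a finite set $E\subseteq\R^n$ such that every element of $\Delta$ has the form $\sum_{\mu\in E}c_\mu\ev_\mu$ with $c_\mu\geq0$. Since $1\in W$, these coefficients are bounded uniformly on $\Delta$.

\medskip

Write $\Phi=\sum\Phi_{i\kappa}s^it^\kappa$, and define $\lambda_\delta\in W^*$ by
\[ \lambda_\delta(\xi^i\eta^\kappa):=i!\,\kappa!\;\Phi_{i\kappa}\,\delta^{4-i-2|\kappa|}. \]
These functionals are bounded for $0<\delta\leq1$. So there is $\epsilon>0$ with $\nu+\epsilon\lambda_\delta\in\Delta$ for all such $\delta$, and we can write $\nu+\epsilon\lambda_\delta=\sum_{\mu\in E}c_\mu(\delta)\ev_\mu$ with $c_\mu(\delta)\geq 0$. Set
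\[ T_\delta(s,t):=\frac1\epsilon\Big(\sum_{\mu\in E}c_\mu(\delta)\,e^{\mu\cdot(s,t)}-\sum_{a\in A}e^{a\cdot(s,t)}\Big). \]
For $i+2|\kappa|\leq4$, the Taylor coefficient of $s^it^\kappa$ in $T_\delta$ is $\Phi_{i\kappa}\delta^{4-i-2|\kappa|}$. All other monomials have weight at least five. As the exponent vectors of $T_\delta$ lie in a fixed finite set and its coefficients are bounded, it follows that
\[ T_\delta(\delta s,\delta^2t)=\delta^4\,\Phi(s,t)+O(\delta^5) \]
uniformly on compact sets. Hence, $F_\delta(s,t):=T_\delta(s,t)+\delta^4R(s/\delta,t/\delta^2)$ has the required properties.
\end{proof}

\begin{prop}
\label{Prop_Top}
Let $n\geq2$, and let $A\subseteq\R^n$ be a finite set of at least $n+2$ points with $\dim\Conv(A)=n$. For every $L\geq1$, there is a signomial $h$ with $\sigma_-(h)=A$, $\sigma_+(h)\subseteq\Q^n$ and $\bt_{n-1}(S(h))\geq L$.
\end{prop}

\begin{proof}
We use $\Phi$ to create a ridge along a parabola, and $R$ to place $L$ peaks on it. Choose $\gamma>0$ with $2eL\,e^{-\gamma/9}<1$, and set
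\[ \rho:=(t_1-s^2)^2+t_2^2+\dots+t_{n-1}^2,\qquad \Phi:=-1-2eL\gamma^2\rho,\qquad R:=2\sum_{i=1}^Le^{\gamma(2is-t_1-i^2)}. \]
The monomials of $\Phi$ have weight at most four. Consider the pairwise disjoint compact sets
\[ K_l:=\big\{(s,t)\mid |s-l|\leq\tfrac13,\ \rho\leq\gamma^{-2}\big\},\qquad l=1,\dots,L. \]
Since $2is-t_1-i^2=-(s-i)^2-(t_1-s^2)$, on each $K_l$ we have
\[ R\leq2e\sum_{i=1}^Le^{-\gamma(s-i)^2}. \]
A boundary point of $K_l$ satisfies $|s-l|=\frac13$ or $\rho=\gamma^{-2}$. In the first case, $R\leq2eL\,e^{-\gamma/9}<1$ and $\Phi\leq-1$. In the second case, $R\leq2eL$ and $\Phi=-1-2eL$. So $\Phi+R<0$ on the boundary of $K_l$. At the point $(l,l^2,0,\dots,0)\in K_l$, we have $\Phi+R\geq-1+2>0$.

For small $\delta$, these strict inequalities also hold for the function $F_\delta(\delta s,\delta^2t)$ from Lemma~\ref{Lemma_Zoom}. Returning to the original coordinates, we obtain a signomial $f$ with $\sigma_-(f)\subseteq A$ and $L$ disjoint compact subsets of $\R^n_{>0}$, such that $f$ is negative on the boundary of each of them and positive at some point of each of them. By Lemma~\ref{Lemma_Padding}, the same is true for a signomial $h$ with $\sigma_-(h)=A$ and $\sigma_+(h)\subseteq\Q^n$. Each of the $L$ sets contains a compact component of $\{h\geq0\}$, and Lemma~\ref{Lemma_Alexander} completes the proof.
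\end{proof}

We can now prove the classification announced in the Introduction.

\begin{thm}
\label{Thm_Main}
Let $n\geq2$ and $j\geq 0$, and let $A\subseteq\R^n$ be a non-empty finite set.
\begin{itemize}
\item[(i)] If $j\geq\dim\Conv(A)$, then $B_j(A)=0$.
\item[(ii)] If $j=n-1$ and $A$ is the vertex set of an $n$-simplex, then $B_j(A)=1$.
\item[(iii)] In all other cases, $B_j(A)=\infty$.
\end{itemize}
\end{thm}

\begin{proof}
After an affine transformation of $A$, part (i) follows from Proposition~\ref{Prop_Projection}. Part (ii) is Corollary~\ref{Cor_Simplex}. In case (iii), we have $j<\dim\Conv(A)\leq n$. If $j\leq n-2$, we apply Proposition~\ref{Prop_Lower}. If $j=n-1$, then $\Conv(A)$ is full-dimensional and $A$ has at least $n+2$ points, so Proposition~\ref{Prop_Top} applies.
\end{proof}

\begin{cor}
\label{Cor_Count}
Let $n\geq2$, $k\geq1$ and $j\geq0$. The supremum of $\bt_j(S(f))$ over all polynomials $f\in\R[x_1,\dots,x_n]$ with exactly $k$ negative coefficients is $0$ if $j\geq\min\{n,k-1\}$, it is $1$ if $j=n-1$ and $k=n+1$, and it is infinite otherwise.
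\end{cor}

\begin{proof}
The convex hull of $k$ points has dimension at most $\min\{n,k-1\}$, so the upper bounds follow from Theorem~\ref{Thm_Main}. For the lower bounds, choose a set $A$ of $k$ integer points whose convex hull has exactly this dimension. The signomials in Propositions~\ref{Prop_Lower} and~\ref{Prop_Top} then have rational exponent vectors, and so does the signomial $f_{n+2}$ in the proof of Corollary~\ref{Cor_Simplex}. Replacing the variables by suitable powers and multiplying by a monomial turns them into polynomials.
\end{proof}

To conclude, we apply the bounds to $f$ and $-f$ simultaneously.

\begin{cor}
\label{Cor_Hypersurface}
Let $f$ be a signomial in $n\geq2$ variables with at most $n+1$ positive and at most $n+1$ negative coefficients. If $0$ is a regular value of $f$, then the hypersurface $\{f=0\}\subseteq\R^n_{>0}$ has at most two compact connected components.
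\end{cor}

\begin{proof}
We use logarithmic coordinates. By the Jordan--Brouwer separation theorem, a compact component $V$ of the hypersurface encloses a bounded region. Let $\Omega_V$ be the closure of the component of $\{f\neq0\}$ that is adjacent to $V$ from the inside. Since $0$ is a regular value, $\Omega_V$ is a compact component of $\{f\geq0\}$ or of $\{f\leq0\}$. It determines $V$, which is the boundary of the unbounded component of $\R^n\setminus\Omega_V$. By Lemma~\ref{Lemma_Alexander} and Theorem~\ref{Thm_Main}, each of the sets $\{f\geq0\}$ and $\{f\leq0\}$ has at most one compact component.
\end{proof}

\begin{ex}
For $n=2$, Corollary~\ref{Cor_Count} reads as follows. With one negative coefficient, $S(f)$ is empty or an open disk. With two, it is a disjoint union of open disks, and there can be arbitrarily many. With three, all components are disks except for at most one, which is an annulus. With four or more, the number of holes is unbounded as well. By Theorem~\ref{Thm_Main}, any four negative exponent vectors that do not lie on a line allow arbitrarily many holes, provided that real exponents are admitted.
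\end{ex}

\end{document}
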